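# Selective Inference in Graphical Models up to a Sharp Randomization Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The randomized graphical lasso selects a graph from a sample covariance matrix perturbed by Gaussian noise of entrywise variance $\sigma^2/n$. For fixed dimension $p$, Guglielmini, Claeskens and Panigrahi proposed a normal approximation for inference on functionals of the selected graph. We construct a new estimator and prove a finite-sample bound on its conditional coverage. The bound holds for every selection outcome, however rare, and allows the selected graph to be misspecified. For growing $p$, including $p>n$, we find the exact amount of noise that conditional normal inference requires: $\sigma_c^2=\operatorname{tr}(\Sigma^2)/n+(\operatorname{tr}\Sigma/n)^2$. Above this threshold, our intervals have length of order $n^{-1/2}$ with the optimal constant. At or below it, no conditionally normal pivot gives intervals of that order.

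*Keywords:* selective inference, randomization, graphical models, phase transition

## 1 Introduction

A Gaussian graphical model describes independent observations $X_1,\dots,X_n\sim N_p(0,\Sigma)$ through the zero pattern of $\Theta=\Sigma^{-1}$. Write $X$ for the $n\times p$ data matrix and $C=X^\top X/n$. The graphical lasso estimates the pattern from $C$. Edge values, partial correlations and centrality measures in the estimated graph are then data-dependent targets, so inference about them must account for the selection.

Guglielmini, Claeskens and Panigrahi (2025), henceforth GCP, apply the graphical lasso to $T=C-W$, where $W$ is Gaussian noise generated by the analyst. For fixed $p$, their Theorems 1 and 2 give an asymptotic selective likelihood, together with the maximizer and curvature of its Laplace approximation. Their intervals come from a normal approximation to this maximizer, for which no error bound is given. Their numerical work includes cases with $p>n$.

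We determine when a conditional normal approximation can hold. If the off-diagonal entries of $W$ have variance $\sigma^2/n$, the answer depends on whether $\sigma^2$ exceeds

$$
\sigma_c^2=\frac{\operatorname{tr}(\Sigma^2)}{n}+\Big(\frac{\operatorname{tr}\Sigma}{n}\Big)^2. \tag{1}
$$

### 1.1 Related work and contributions

GCP build on the selective likelihood of Panigrahi and Taylor (2023). Taylor and Tibshirani (2018) and Guglielmini and Claeskens (2025) give asymptotic methods for graphs without randomization. After randomized neighborhood selection, Huang, Panigrahi and Dempsey (2023) derive an exact pivot for a single entry of the full precision matrix. It uses the Wishart density and so needs $n\ge p$.

A second line of work uses the noise to construct a statistic that is independent of the selection (Tian and Taylor, 2018; Rasines and Young, 2023; Leiner et al., 2025). The closest result is the score thinning theorem of R. Perry, Panigrahi and Witten (2026). It allows non-Gaussian data, but it assumes fixed dimension and local alternatives, and its conditional error bound is divided by the selection probability. Ota (2026) proves lower bounds on interval length in proportional dimensions for the regression lasso without randomization.

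Our contributions are as follows.

(i) **Finite-sample validity.** Theorem 1 bounds the conditional coverage error for smooth functionals of the selected graph. It holds for all $n$ and $p$ and every value of $T$.

(ii) **The full range of dimensions.** Theorem 2 shows that the intervals have length of order $n^{-1/2}$ when $\sigma>\sigma_c$, and gives the variance explicitly.

(iii) **A matching converse.** Theorem 3 shows that neither the threshold nor the variance can be improved by any pivot that is normal conditionally on $T$. Corollary 1 gives a class of graphs for which the threshold also applies to the conditioning used by GCP.

Several ideas in the proofs come from other settings. Normal approximation by Gaussian integration by parts follows Stein's method, as developed by Chatterjee (2009) and Bellec and Zhang (2023). The trace correction in our estimator is the subordination correction for additive Wigner noise (Biane, 1997). The converse combines a Bhattacharyya-type bound with second-moment calculations for spiked matrices (A. Perry et al., 2018) and path counting in the manner of Hopkins and Steurer (2017).

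Section 2 describes the selection and Section 3 the targets. Section 4 presents the estimator and the theorems. All proofs are in the Appendix.

## 2 The randomized graphical lasso

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\langle A,B\rangle=\operatorname{tr}(A^\top B)$. The norms $\|\cdot\|_1$ and $\|\cdot\|_{\max}$ are entrywise. The nuclear norm is at most $\|\cdot\|_1$.

Let $W$ be symmetric and independent of $X$, with independent $N(0,\sigma^2/n)$ entries above the diagonal and $N(0,2\sigma^2/n)$ entries on it. With $T=C-W$, the randomized graphical lasso is

$$
\widehat\Theta=\operatorname*{argmin}_{\Theta\succ0}\ \{\operatorname{tr}(T\Theta)-\log\det\Theta+\lambda\|\Theta\|_1\}. \tag{2}
$$

Let $\widehat E$ be its support, $\widehat S$ the signs on the support, and $\widehat U$ the subgradient off the support. GCP condition on these quantities and on a nuisance statistic. We condition on $T$. This also covers the elastic net, any tuning of $\lambda$ based on $T$, and any convention used when (2) has no solution.

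For Theorems 1 and 2, the form of $W$ is no restriction. Any nondegenerate centered Gaussian randomization can be written as $W+W'$, with independent summands and a suitable $\sigma$. The analyst draws $W$ given the realized sum and also conditions on $W'$, which is independent of $(X,W)$. The choice $\Omega=\sigma^2I$ in the experiments of GCP has this form with the same $\sigma$ and a diagonal $W'$.

## 3 Post-selection targets

Let $E$ be a symmetric index set containing the diagonal. Let $\Theta_E(S)$ minimize $\operatorname{tr}(S\Theta)-\log\det\Theta$ over positive definite matrices supported on $E$. As in GCP, the targets are functions $\psi$ of the pseudo-true value $\Theta_E^*=\Theta_E(\Sigma)$. They therefore have the form $f(\Sigma)$, where $f=\psi\circ\Theta_E$ depends on the selected graph.

**Definition 1 (Regular functional).** Let $\kappa,L\ge1$. A functional $f$ of a symmetric matrix is *$(\kappa,L)$-regular at $\Sigma$* if it is differentiable on $\{S:\|S-\Sigma\|_{\max}<1/L\}$, its gradient $A=\nabla f(\Sigma)$ is nonzero, and for all $S,S'$ in that set,

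$$
\|A\|_1\le\kappa\|A\|_F,\qquad \|\nabla f(S)-\nabla f(S')\|_1\le L\|A\|_F\|S-S'\|_{\max}.
$$

For fixed $p$ and $\Sigma$, every twice continuously differentiable functional with nonzero gradient is regular. The next lemma treats large graphs. It uses norm conditions like those of Ravikumar et al. (2011), but needs neither incoherence nor sparsity of the true $\Theta$.

Put $\Sigma^*=(\Theta_E^*)^{-1}$, and let $\Pi_E$ set the entries outside $E$ to zero. Let $\mathcal J$ be the inverse of $B\mapsto\Pi_E(\Sigma^*B\Sigma^*)$ on symmetric matrices supported on $E$.

**Lemma 1 (Regularity of graph functionals).** Suppose that $E$ has at most $\delta$ entries in each row and that, for some $b\ge1$:

- the absolute row sums of $\Sigma^*$ are at most $b$, and $\|\mathcal JB\|_{\max}\le b\|B\|_{\max}$ for all $B$;
- $\psi$ is a function of the entries in $E$ with $\|\nabla\psi(\Theta_E^*)\|_F\ge1/b$;
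- in the maximum norm, the first two derivatives of $\psi$ are bounded by $b$ within distance $1/b$ of $\Theta_E^*$.

Then $\psi\circ\Theta_E$ is $(c,c\delta)$-regular at $\Sigma$, where $c$ depends only on $b$.

Edge values, partial correlations and the expected influence of a node of bounded degree are examples of such functions $\psi$.

## 4 Inferential framework

### 4.1 Selective likelihood and the adjusted covariance matrix

Put $Y=X/\sqrt n$. For all $n$ and $p$, the density of $Y$ given $T=t$ is proportional to

$$
\exp\Big\{-\frac n2\operatorname{tr}(Y\Theta Y^\top)-\frac{n}{4\sigma^2}\|Y^\top Y-t\|_F^2\Big\}. \tag{3}
$$

We use this likelihood through integration by parts, so its normalizing constant is never needed.

Let $\Xi=W/\sigma^2$, $B_1=I_n$ and $B_2=YY^\top$. For $u\in\mathbb R^2$ define

$$
N(u)=u_1B_1+u_2B_2-Y\Xi Y^\top,\qquad 
\varphi(u)=\frac1n\log\det N(u)-u_1-\frac{\sigma^2u_2^2}{2}.
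$$

**Proposition 1 (Existence and uniqueness).** On $\{u:N(u)\succ0\}$, the function $\varphi$ is strictly concave and has a unique maximizer $\hat u$. This maximizer is a smooth function of $(Y,W)$.

With $H=N(\hat u)^{-1}$, the *adjusted covariance matrix* is

$$
\widehat\Sigma=Y^\top HY. \tag{4}
$$

We estimate $f(\Sigma)$ by $f(\widehat\Sigma)$. In other words, we refit the selected graph by maximum likelihood with $\widehat\Sigma$ in place of $C$. For fixed $p$, $\widehat\Sigma$ agrees to first order with the thinning statistic $C+CWC/\sigma^2$.

To estimate the variance, put $Q_i=Y^\top HB_iHY$ and

$$
M_{ij}=\frac1n\operatorname{tr}(HB_iHB_j)+\sigma^2\,1\{i=j=2\},\qquad
\hat v(A)=2\sum_{i,j=1}^2(M^{-1})_{ij}\operatorname{tr}(AQ_iAQ_j). \tag{5}
$$

Here $M=-\nabla^2\varphi(\hat u)$.

### 4.2 Selective normal approximation

A *procedure* for $f$ consists of an estimate $\tilde f$, a variance estimate $\tilde v>0$, and an observable event $\tilde{\mathcal G}$ on which they are reported. Write $\Phi$ for the standard normal distribution function.

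**Definition 2 (Selective normality).** A procedure is *selectively normal with error $\varepsilon$ at $(\Sigma,t)$* if $\tilde\zeta=\sqrt{n/\tilde v}\,(\tilde f-f(\Sigma))$ satisfies, for all $x$,

$$
\begin{aligned}
P_\Sigma(\tilde{\mathcal G},\ \tilde\zeta\le x\mid T=t)&\le\Phi(x)+\varepsilon,\\
P_\Sigma(\tilde{\mathcal G},\ \tilde\zeta>x\mid T=t)&\le1-\Phi(x)+\varepsilon.
\end{aligned} \tag{6}
$$

Report $\tilde f\pm\Phi^{-1}(1-\alpha/2)\sqrt{\tilde v/n}$ on $\tilde{\mathcal G}$, and the whole real line otherwise. By (6), the conditional coverage is at least $1-\alpha-2\varepsilon$. Moreover, the conditional Kolmogorov distance of $\tilde\zeta$ from $N(0,1)$ is at most $\varepsilon+P_\Sigma(\tilde{\mathcal G}^c\mid T=t)$. An ordinary conditional normal approximation is the case in which $\tilde{\mathcal G}$ is the sure event.

Fix $K\ge1$ and put $\Lambda=\max\{\|C\|,\|W\|,\|H\|\}$. Let $\mathcal G_f$ be the event that $\Lambda\le K$, that $\widehat A=\nabla f(\widehat\Sigma)$ exists and is nonzero, and that $\hat v(\widehat A)\ge\|\widehat A\|_F^2/K$.

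**Theorem 1 (Finite-sample selective normality).** Let $n$, $p$, $\Sigma\succ0$ and $t$ be arbitrary. Let $f$, which may depend on $t$, be $(\kappa,L)$-regular at $\Sigma$. Then $(f(\widehat\Sigma),\hat v(\widehat A),\mathcal G_f)$ is selectively normal at $(\Sigma,t)$ with error

$$
\varepsilon=c\,\frac{\kappa+L\log(np)}{\sqrt n},
$$

where $c$ depends only on $K$ and $\sigma$. If $f$ is linear, the term $L\log(np)$ can be dropped.

Averaging over $t$ gives the corresponding guarantee conditionally on $\widehat E$, or on $(\widehat E,\widehat S,\widehat U)$. Non-differentiable targets, such as node strength, can be handled by mapping a Bonferroni box for the relevant edges through the target function.

### 4.3 Interval length above the threshold

We next show that the interval is reported with high probability. Put $\mu=\operatorname{tr}\Sigma/n$ and $\Gamma=\Sigma^2+\mu\Sigma$, so that $\sigma_c^2=\operatorname{tr}\Gamma/n$. For $\sigma>\sigma_c$ define

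$$
v(A)=2\operatorname{tr}(A\Sigma A\Sigma)+\frac{2\operatorname{tr}(A\Gamma A\Gamma)}{\sigma^2-\sigma_c^2}. \tag{7}
$$

The first term is the variance without selection. The second is the cost of conditioning on $T$.

**Theorem 2 (Asymptotic variance).** Suppose that the eigenvalues of $\Sigma$ lie in $[\eta,1/\eta]$ and that $\sigma^2\ge\sigma_c^2+\eta$. There are constants $K_0,n_0,c$, depending only on $\eta$ and $\sigma$, such that the following holds with probability at least $1-n^{-2}$ when $K\ge K_0$ and $n\ge n_0$. Simultaneously for all $f$ that are $(\kappa,L)$-regular at $\Sigma$ with $(\kappa^2+L)\sqrt{\log n/n}\le1/c$, the event $\mathcal G_f$ occurs and

$$
\Big|\frac{\hat v(\widehat A)}{v(A)}-1\Big|\le c\,(\kappa^2+L)\sqrt{\frac{\log n}{n}}.
$$

For these functionals, Markov's inequality gives $P(\mathcal G_f^c\mid T=t)\le1/n$ for all $t$ outside a set of probability $1/n$. Hence, under Lemma 1 with bounded $b$, the intervals have asymptotically exact conditional coverage for selected graphs of degree $o(\sqrt n/\log n)$.

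### 4.4 Optimality of the threshold and the variance

**Theorem 3 (Converse).** Let $n\to\infty$, with $\sigma$ and $\eta>0$ fixed and $p$ arbitrary. Suppose that the eigenvalues of $\Sigma$ lie in $[\eta,1/\eta]$. Let $f$ be nonrandom and regular at $\Sigma$, with $\kappa$ and $L$ bounded and $\|A\|_F=1$.

Consider any procedure with $P_\Sigma(\tilde{\mathcal G})\to1$ and $\tilde v\ge\eta$ on $\tilde{\mathcal G}$. Suppose that it is selectively normal at $(\Sigma',t)$ with error $o(1)$, uniformly in $t$ and in $\|\Sigma'-\Sigma\|_F<\eta$.

(a) If $\limsup(\sigma^2-\sigma_c^2)\le0$, then $\tilde v\to\infty$ in $P_\Sigma$-probability.

(b) If $\liminf(\sigma^2-\sigma_c^2)>0$, then $\liminf E_\Sigma\big[1_{\tilde{\mathcal G}}\sqrt{\tilde v/v(A)}\,\big]\ge1$.

Shrinking $\tilde{\mathcal G}$ preserves (6). Uniformity in $t$ is therefore needed only on a set whose $P_\Sigma$-probability tends to one. For the same reason, Theorems 1 and 2 show that our procedure meets the hypotheses above the threshold, for small $\eta$, and attains the bound in (b).

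The obstruction in (a) does not arise merely because we condition on all of $T$.

**Corollary 1 (Conditioning on support, signs and subgradient).** In the setting of Theorem 3, let $p=O(n)$. Let $\Sigma$ be block diagonal with blocks of bounded size, the first being a fixed non-diagonal $2\times2$ matrix. Let $\lambda=c_0\sqrt{\log n/n}$ with $c_0$ large, and use either the noise $W$ or the noise $\Omega=\sigma^2I$ of GCP.

With probability tending to one, $\{1,2\}$ is a connected component of $\widehat E$. Let $f$ be the pseudo-true edge value or partial correlation of this component. Then Theorem 3(a) holds even if (6) is required only conditionally on $(\widehat E,\widehat S,\widehat U)$, for graphs having this component.

At a somewhat lower noise level, conservative intervals fail as well.

**Proposition 2 (No shrinking intervals).** Let $I$ be a confidence set for $\Sigma_{12}/\sqrt{\Sigma_{11}\Sigma_{22}}$, which is the pseudo-true partial correlation of an isolated edge. Suppose that $I$ has conditional coverage at least $1-\alpha$ given $T$ under every covariance matrix. If $\sigma_0^2:=\{\operatorname{tr}(\Sigma^2)-2\|\Sigma\|^2\}/n>\sigma^2$, then its Lebesgue measure satisfies

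$$
E_\Sigma|I|\ge2(1-\alpha)^2\sqrt{1-\sigma^2/\sigma_0^2}.
$$

For standardized variables, $\sigma_c^2\ge p/n+(p/n)^2$. The design $n=60$, $p=70$ in GCP therefore has $\sigma_c>1.58$, while their noise levels are at most $1.25$. This does not contradict their simulations, which report coverage averaged over selections.

Our results have three limitations. First, conditioning on $T$ discards information that GCP retain, so their intervals can be shorter for strong edges in low dimension. Second, we have not found the exact threshold for conservative intervals, as Proposition 2 leaves a gap between $\sigma_0$ and $\sigma_c$. Third, the lower bounds do not cover conditioning on $\widehat E$ alone, or other randomizations such as sample splitting.

## References

Adler, R. J. and Taylor, J. E. (2007). *Random Fields and Geometry*. Springer.

Bellec, P. C. and Zhang, C.-H. (2023). Debiasing convex regularized estimators and interval estimation in linear models. *Ann. Statist.* 51.

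Biane, P. (1997). On the free convolution with a semi-circular distribution. *Indiana Univ. Math. J.* 46.

Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincaré inequalities. *Probab. Theory Related Fields* 143.

Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). *Normal Approximation by Stein's Method*. Springer.

Guglielmini, S. and Claeskens, G. (2025). Asymptotic post-selection inference for regularized graphical models. *Stat. Comput.* 35.

Guglielmini, S., Claeskens, G. and Panigrahi, S. (2025). Selective inference in graphical models via maximum likelihood. arXiv:2503.24311.

Hopkins, S. B. and Steurer, D. (2017). Efficient Bayesian estimation from few samples: community detection and related problems. *FOCS*.

Huang, Y., Panigrahi, S. and Dempsey, W. (2023). Selective inference for sparse graphs via neighborhood selection. arXiv:2312.16734.

Leiner, J., Duan, B., Wasserman, L. and Ramdas, A. (2025). Data fission: splitting a single data point. *J. Amer. Statist. Assoc.* 120.

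Mazumder, R. and Hastie, T. (2012). Exact covariance thresholding into connected components for large-scale graphical lasso. *J. Mach. Learn. Res.* 13.

Ota, H. (2026). Poisson geometry of selective inference in proportional dimensions. arXiv:2612.41785.

Panigrahi, S. and Taylor, J. (2023). Approximate selective inference via maximum likelihood. *J. Amer. Statist. Assoc.* 118.

Perry, A., Wein, A. S., Bandeira, A. S. and Moitra, A. (2018). Optimality and sub-optimality of PCA I: spiked random matrix models. *Ann. Statist.* 46.

Perry, R., Panigrahi, S. and Witten, D. (2026). Post-selection inference for penalized M-estimators via score thinning. arXiv:2601.13514.

Rasines, D. G. and Young, G. A. (2023). Splitting strategies for post-selection inference. *Biometrika* 110.

Ravikumar, P., Wainwright, M. J., Raskutti, G. and Yu, B. (2011). High-dimensional covariance estimation by minimizing $\ell_1$-penalized log-determinant divergence. *Electron. J. Stat.* 5.

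Taylor, J. and Tibshirani, R. (2018). Post-selection inference for $\ell_1$-penalized likelihood models. *Canad. J. Statist.* 46.

Tian, X. and Taylor, J. (2018). Selective inference with a randomized response. *Ann. Statist.* 46.

## Appendix: Lemmas and proofs

We use three standard facts.

- **Gaussian concentration.** A 1-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $x$ with probability at most $2e^{-x^2/2}$. If $p/n$ and $\|\Sigma\|$ are bounded, then $\|Y\|$ and $\|W\|$ are bounded outside an event of exponentially small probability.
- **Sudakov–Fernique.** Of two bounded Gaussian processes with the same mean function, the one with larger increment variances has the larger expected supremum (Adler and Taylor, 2007, Theorem 2.2.3).
- **Stein's equation.** For each $x$, the equation $g'(y)-yg(y)=1\{y\le x\}-\Phi(x)$ has a Lipschitz solution with $|g|\le1$ and $|g'|\le1$ (Chen, Goldstein and Shao, 2011, Lemma 2.3).

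Constants $c$ may change from line to line. For matrices, $O(\cdot)$ refers to the operator norm unless stated otherwise.

### Proof of Lemma 1

We use the fixed-point argument of Ravikumar et al. (2011). A matrix $\Theta_E^*+B$ solves the likelihood equation $\Pi_E\Theta^{-1}=\Pi_ES$ if

$$
B=\mathcal J\Pi_E\Big\{\sum_{k\ge2}(-\Sigma^*B)^k\Sigma^*-(S-\Sigma)\Big\}.
$$

The absolute row sums of $B$ are at most $\delta\|B\|_{\max}$. The $k$th summand therefore comes from a $k$-linear map of norm at most $b^{k+1}\delta^{k-1}$ in the maximum norm.

Take $r=1/(c\delta)$ with $c=c(b)$ large. For complex symmetric $S$ with $\|S-\Sigma\|_{\max}<r/(2b)$, the right side is a contraction of the complex ball $\|B\|_{\max}\le r$. Its fixed point is holomorphic in $S$ and bounded by $r$. For real $S$ it is real, and $\Sigma^*B$ has spectral radius below one. Thus $\Theta_E^*+B\succ0$, and this matrix is $\Theta_E(S)$.

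On the ball of half the radius in $S$, Cauchy's estimates bound the first two derivatives of $\Theta_E$ by $c$ and $c\delta$. The same bounds hold for $f$. By duality, $\|A\|_1\le c$ and $\|\nabla f(S)-\nabla f(S')\|_1\le c\delta\|S-S'\|_{\max}$. Finally, $\nabla\psi(\Theta_E^*)=-\Pi_E(\Sigma^*A\Sigma^*)$ gives $\|A\|_F\ge b^{-3}$. ∎

### Proof of Proposition 1

The matrix $M(u)=-\nabla^2\varphi(u)$ is the Gram matrix of the $n^{-1/2}N^{-1/2}B_iN^{-1/2}$ plus $\operatorname{diag}(0,\sigma^2)$. Hence

$$
\det M(u)\ge\sigma^2M_{11}(u)>0. \tag{8}
$$

The domain is nonempty, open and convex, and $\varphi\to-\infty$ at its boundary. On the domain, $u_1\ge-c(1+|u_2|)$ for a data-dependent $c$, so $\varphi\to-\infty$ as $|u|\to\infty$. This proves existence and uniqueness. Smoothness follows from the implicit function theorem. ∎

### Proof of Theorem 1

Fix $t$. Expectations are taken under (3), and $\Xi=(Y^\top Y-t)/\sigma^2$ is regarded as a function of $Y$. We write $\partial_V$ for the derivative with respect to $Y$ in direction $V$, and $\nabla h$ for the gradient of a scalar function of $Y$. All pointwise bounds are asserted on the compact set $\{\Lambda\le4K\}$, with constants depending only on $K$ and $\sigma$.

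Normalize $\|A\|_F=1$. We may assume that $\{\kappa+L\log(np)\}/\sqrt n$, or $\kappa/\sqrt n$ in the linear case, is below a small constant.

**Step 1: derivative bounds.** The equations $\nabla\varphi(\hat u)=0$ read

$$
\operatorname{tr}H=n,\qquad \hat u_2=\operatorname{tr}(HB_2)/(n\sigma^2).
$$

Thus $\hat u_2$ is bounded, and $\operatorname{tr}(HN(\hat u))=n$ shows that $\hat u_1$ is bounded. Since $M_{11}=\operatorname{tr}(H^2)/n\ge1$, (8) shows that $M$ and $M^{-1}$ are bounded.

Implicit differentiation gives $\nabla\hat u_i=O(1/n)$, because $\nabla\varphi$ depends on $Y$ only through normalized traces. Likewise, $\nabla(M^{-1})_{ij}=O(1/n)$.

Let $P$ be a product of boundedly many factors among $Y,Y^\top,H,\Xi,\hat u_2$. Then $\partial_VP$ is a sum of boundedly many terms of the forms

$$
P_1VP_2,\qquad P_1V^\top P_2,\qquad n^{-1}\langle P_1,V\rangle P_2,\qquad\text{with } P_1,P_2=O(1). \tag{9}
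$$

As $V$ has rank at most $n$, it follows that $\|\partial_VP\|\le c\|V\|$.

**Step 2: integration by parts.** For a smooth $n\times p$ matrix function $F$, put

$$
\mathcal LF=-\Xi Y^\top F+\frac1n\sum_e e^\top\partial_eF,
$$

where $e$ runs over the standard basis of $\mathbb R^{n\times p}$. The negative logarithm of (3) has gradient $nY(\Theta+\Xi)$. Hence, for Lipschitz $h$ supported in $\{\Lambda\le4K\}$,

$$
E[h\,Y^\top F]=\Sigma\,E\big[h\,\mathcal LF+n^{-1}(\nabla h)^\top F\big]. \tag{10}
$$

First hold $u$ fixed, and set

$$
F_u=N(u)^{-1}Y,\quad R=Y^\top F_u,\quad D=u_2I-\Xi,\quad J_1=I-DR,\quad J_2=R/\sigma^2.
$$

We have $\partial_eF_u=N^{-1}e-N^{-1}(\partial_eN)F_u$, where

$$
\partial_eN=eDY^\top+YDe^\top-\sigma^{-2}Y(e^\top Y+Y^\top e)Y^\top. \tag{11}
$$

The identities $\sum_e e^\top Pe=\operatorname{tr}(P)I$ and $\sum_e e^\top Pe^\top=P^\top$ give

$$
\sum_e e^\top\partial_eF_u=\operatorname{tr}(N^{-1})J_1+\operatorname{tr}(R)J_2+\sigma^{-2}R^2-DF_u^\top F_u.
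$$

Since $-\Xi R=I-J_1-\sigma^2u_2J_2$, we obtain the exact identity

$$
\mathcal LF_u=I+\sum_{i=1}^2\frac{\partial\varphi}{\partial u_i}J_i+\frac1n\big(\sigma^{-2}R^2-DF_u^\top F_u\big). \tag{12}
$$

Now put $F=HY$ and $F_j=HB_jHY$. These are the values of $F_u$ and $-\partial F_u/\partial u_j$ at $\hat u$. Evaluate (12) and its $u_j$-derivative at $\hat u$, where $\nabla\varphi=0$. By Step 1, the dependence of $\hat u$ on $Y$ adds only $O(n^{-2})$ to $\mathcal L$. Therefore

$$
\mathcal LF=I+O(1/n),\qquad \mathcal LF_j=\sum_iM_{ji}J_i+O(1/n). \tag{13}
$$

**Step 3: a bound on $\Sigma$.** Let $\vartheta(x)=\min\{1,(2-x)_+\}$ and $\chi_1=\vartheta(\Lambda/2K)$. Step 1 gives $\|\nabla\chi_1\|_F\le c$. By (10) and (13),

$$
\Theta\,E[\chi_1\widehat\Sigma]=E[\chi_1]\,I+O(1/n).
$$

On the support of $\chi_1$ we have $\|\widehat\Sigma\|\le16K^2$. Each eigenvalue $\theta$ of $\Theta$ therefore satisfies $16K^2\theta\,E\chi_1\ge E\chi_1-c/n$. If $E\chi_1\le2c/n$, then $P(\mathcal G_f)\le2c/n$ and (6) holds. Otherwise $\|\Sigma\|\le32K^2$, which we assume from now on.

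**Step 4: the Stein identity.** Put $Z=\sqrt n\langle A,\widehat\Sigma-\Sigma\rangle$ and $V=FA\Sigma$. The Frobenius norm of $V$ is $O(1)$, and its nuclear norm is $O(\kappa)$. Pairing (10) with $A$ and using (13) gives

$$
E[hZ]=n^{-1/2}E[\partial_Vh]+O(\kappa/\sqrt n)\,E|h|. \tag{14}
$$

By (11), the derivative of $\langle A,R\rangle$ with $u$ fixed is

$$
2\operatorname{tr}(AF^\top VJ_1)+2\operatorname{tr}(ARY^\top VJ_2).
$$

The dependence on $\hat u$ adds $-\sum_i\langle A,Q_i\rangle\partial_V\hat u_i=O(\kappa^2/n)$. Since $F^\top F=Q_1$ and $RY^\top F=Q_2$,

$$
n^{-1/2}\partial_VZ=\tau+O(\kappa^2/n),\qquad \tau=2\sum_i\operatorname{tr}(AQ_iA\Sigma J_i). \tag{15}
$$

Write $\hat v=\hat v(A)$. The inequality $|\operatorname{tr}(APAP')|\le\|P\|\|P'\|$ and Step 1 show that $\tau$, $\hat v$ and the Frobenius norms of their gradients are bounded.

For an integer $1\le q\le n$, take $h=\chi_1^{2q}Z^{2q-1}$ in (14). With $m=(E|\chi_1Z|^{2q})^{1/2q}$, Hölder's inequality gives

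$$
m^{2q}\le cq\,m^{2q-2}+c(1+q/\sqrt n)\,m^{2q-1}.
$$

Consequently,

$$
(E|\chi_1Z|^{2q})^{1/2q}\le c\sqrt q. \tag{16}
$$

**Step 5: $\hat v$ approximates $\tau$.** Let $\tilde F=\sum_{i,j}(M^{-1})_{ij}F_jAQ_iA$, so that $\hat v=2\operatorname{tr}(Y^\top\tilde F)$. Expand $\operatorname{tr}(\Sigma\mathcal L\tilde F)$ by the product rule. By (13), the terms containing $\mathcal LF_j$ sum to $\tau/2+O(1/n)$. The derivatives of $M^{-1}$ contribute $O(n^{-2})$. The remaining terms are bounded multiples of

$$
\frac1n\sum_e\operatorname{tr}\{\Sigma e^\top F_jA(\partial_eQ_i)A\}.
$$

The first form in (9) contributes $n^{-1}\operatorname{tr}(F_jAP_1)\operatorname{tr}(P_2A\Sigma)=O(\kappa^2/n)$. Each of the other two gives a single trace containing two factors $A$, and contributes $O(1/n)$.

Taking the trace of (10) now yields

$$
|E[h(\hat v-\tau)]|\le c\,\kappa^2n^{-1}E|h|+c\,n^{-1}E\|\nabla h\|_F.
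$$

Choose $h=\chi_1^2(\hat v-\tau)$. Since $1\le\kappa\le\sqrt n$, we obtain

$$
\{E[\chi_1^2(\hat v-\tau)^2]\}^{1/2}\le c(\kappa^2/n+n^{-1/2})\le c\kappa/\sqrt n. \tag{17}
$$

**Step 6: normal approximation.** Let $\chi=\vartheta(\Lambda/K)\,\vartheta(1/(2K\hat v))$, with $\chi=0$ when $\hat v\le0$. On its support, $\chi_1=1$ and $\hat v\ge1/(4K)$. Put $\zeta=Z/\sqrt{\hat v}$, and let $g$ solve Stein's equation at $x$. Apply (14) with $h=\chi g(\zeta)/\sqrt{\hat v}$. By (15),

$$
E[\chi\zeta g(\zeta)]=E[\chi g'(\zeta)\tau/\hat v]+O(n^{-1/2})E[\chi_1(1+|Z|)]+O(\kappa/\sqrt n).
$$

Using (16) and (17), we conclude that

$$
\sup_x\big|E[\chi\{1(\zeta\le x)-\Phi(x)\}]\big|\le c\kappa/\sqrt n. \tag{18}
$$

For linear $f$ we have $\chi=1$ on $\mathcal G_f$, and (6) follows.

**Step 7: nonlinear functionals.** Apply (16), with $q$ of order $\log(np)$, to $A$ and to each matrix entry. Outside an event of probability $c/n$, the condition $\Lambda\le K$ implies

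$$
|Z|+\sqrt n\,\|\widehat\Sigma-\Sigma\|_{\max}\le c\sqrt{\log(np)}.
$$

Regularity then gives

$$
\|\widehat A-A\|_F+|\hat v(\widehat A)-\hat v|\le cL\sqrt{\log(np)/n},
$$

$$
|\sqrt n\{f(\widehat\Sigma)-f(\Sigma)\}-Z|\le cL\log(np)/\sqrt n.
$$

On $\mathcal G_f$, it follows that $\hat v\ge1/(2K)$, so $\chi=1$. It also follows that the studentized error of $f(\widehat\Sigma)$ differs from $\zeta$ by at most $cL\log(np)/\sqrt n$. Applying (18) with $x$ shifted by this amount proves (6). ∎

### Proof of Theorem 2

The assumptions imply $p\le cn$. Put $\xi_n=\sqrt{\log n/n}$. Wick's formula gives $EC^2=\Gamma+\Sigma^2/n$. The entries of $C$ and $C^2$ are Lipschitz functions of $Y$ on the convex set $\{\|Y\|\le c\}$. Gaussian concentration therefore gives, with probability at least $1-n^{-3}$,

$$
\|Y\|\le c,\qquad \|C-\Sigma\|_{\max}+\|C^2-\Gamma\|_{\max}\le c\xi_n. \tag{19}
$$

Condition on such a $Y$. Put $z=\operatorname{tr}C/(n\sigma^2)$, $\rho=\operatorname{tr}(C^2)/(n\sigma^2)$ and $u^0=(1,z)$. For large $n$, $1-\rho$ is bounded below by a positive constant.

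**Step 1: $N(u^0)$ is uniformly positive definite.** For a unit vector $x$ and $y=Y^\top x$,

$$
x^\top N(u^0)x=1-(y^\top\Xi y-z\|y\|^2).
$$

Compare $y^\top\Xi y$ with $2\|y\|g^\top y/(\sigma\sqrt n)$, where $g\sim N_p(0,I)$. The increment variance of the second process exceeds that of the first by

$$
\frac{2}{n\sigma^2}\Big\{(\|y\|^2-\|y'\|^2)^2+2(\|y\|\|y'\|-y^\top y')^2\Big\}\ge0.
$$

For small $a>0$, put $q=g^\top Y^\top(I-aB_2)^{-1}Yg/(n\sigma^2)$. By Cauchy–Schwarz, for any $\theta>0$,

$$
\frac{2\|y\|g^\top y}{\sigma\sqrt n}-z\|y\|^2
\le2\|y\|\sqrt{q(1-a\|y\|^2)}-z\|y\|^2
\le\theta+\|y\|^2\Big(\frac q\theta-\theta a-z\Big).
$$

Here $Eq\le z+a\rho/(1-a\|C\|)$ and $\operatorname{Var}q=O(1/n)$. Choose a small constant $a$, and then a constant $\theta<1$ close to one, so that $Eq/\theta-\theta a-z\le0$. The Sudakov–Fernique inequality gives

$$
E\lambda_{\min}(N(u^0))\ge1-\theta-O(n^{-1/2}).
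$$

By concentration, $N(u^0)\succeq I/c$ and $\|\Xi\|\le c$ outside an event of exponentially small probability.

**Step 2: resolvent averages.** The last two inequalities, with $c$ doubled, define a convex set of matrices $\Xi$. A bar denotes expectation over $\Xi$ after multiplication by a Lipschitz cutoff that is supported in this set and equals one on the original set. The cutoff causes only exponentially small errors.

Put $H_0=N(u^0)^{-1}$ and $P_i=H_0B_iH_0$. On the convex set, bilinear forms of these matrices in bounded vectors are $c$-Lipschitz in $\Xi$. Their normalized traces against bounded matrices are $c/\sqrt n$-Lipschitz. By concentration for Lipschitz extensions, these quantities have sub-Gaussian fluctuations of orders $n^{-1/2}$ and $n^{-1}$, respectively.

For a fixed matrix $P$, we have $E[\Xi P\Xi]=\{\operatorname{tr}(P)I+P^\top\}/(n\sigma^2)$. Use this to integrate by parts in $N(u^0)H_0=I$ and $N(u^0)P_i=B_iH_0$. The transposed terms and the fluctuations of the traces contribute $O(1/n)$. Thus

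$$
\begin{aligned}
(I+\omega B_2)\bar H_0&=I+O(1/n),\\
(I+\omega B_2)\bar P_i&=(B_i+b_iB_2)\bar H_0+O(1/n),
\end{aligned} \tag{20}
$$

where

$$
\omega=z-\frac{\operatorname{tr}(B_2\bar H_0)}{n\sigma^2},\qquad 
b_i=\frac{\operatorname{tr}(B_2\bar P_i)}{n\sigma^2}\in[0,c].
$$

The eigenvalues of $\bar H_0$ are bounded above and away from zero, so the same holds for $I+\omega B_2$. Put $\rho_j=\operatorname{tr}\{B_2^2(I+\omega B_2)^{-j}\}/(n\sigma^2)$. Solving (20) and taking traces gives

$$
\omega(1-\rho_1)=O(1/n),\qquad b_2=(1+b_2)\rho_2+O(1/n).
$$

The second equation gives $\rho_2\le1$ for large $n$. By Cauchy–Schwarz, $\rho_1\le\sqrt{\rho\rho_2}\le\sqrt\rho$, so the first gives $\omega=O(1/n)$. Substituting in (20), we obtain, up to $O(1/n)$,

$$
\bar H_0=I,\qquad \bar P_i=B_i+b_iB_2,\qquad b_i=\frac{\operatorname{tr}(C^i)}{n\sigma^2(1-\rho)}. \tag{21}
$$

**Step 3: conclusion.** The following statements hold simultaneously with conditional probability at least $1-n^{-3}$. By (21) and concentration of the traces, $\nabla\varphi(u^0)=O(\sqrt{\log n}/n)$. By Step 1 and (8), $\varphi$ is uniformly strongly concave in a fixed neighborhood of $u^0$. Hence $\hat u-u^0=O(\sqrt{\log n}/n)$, and $\Lambda\le K_0$ for a suitable $K_0$.

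Write $\varsigma=\sigma^2-\sigma_c^2$. By (19), (21) and a union bound over the entries, the following identities hold with entrywise error $O(\xi_n)$:

$$
\widehat\Sigma=\Sigma,\quad Q_1=\Sigma+\frac{\mu}{\varsigma}\Gamma,\quad Q_2=\frac{\sigma^2}{\varsigma}\Gamma,\quad
M=\begin{pmatrix}1+\mu^2/\varsigma&\mu\sigma^2/\varsigma\\ \mu\sigma^2/\varsigma&\sigma^4/\varsigma\end{pmatrix}.
$$

Let $G$ be the $2\times2$ matrix with rows $(1,\mu/\sqrt\varsigma)$ and $(0,\sigma^2/\sqrt\varsigma)$. The displayed values satisfy $M=GG^\top$ and $(Q_1,Q_2)^\top=G(\Sigma,\Gamma/\sqrt\varsigma)^\top$. Substitution in (5) gives

$$
|\hat v(B)-v(B)|\le c\|B\|_1^2\,\xi_n\qquad\text{for every symmetric }B.
$$

Finally, $\|\widehat A-A\|_1\le cL\xi_n\|A\|_F$ and $2\eta^2\|B\|_F^2\le v(B)\le c\|B\|_F^2$. Taking $B=\widehat A$, and enlarging $K_0$ if necessary, proves both assertions. ∎

### A change of measure

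Let $P_{\Upsilon,\Delta}$ be the law under which the observations have covariance $\Sigma+\Upsilon$ and the noise $W$ is shifted by $-\sigma^2\Delta$. Let $\mathsf L_{\Upsilon,\Delta}$ be its likelihood ratio with respect to $P_\Sigma$.

**Lemma 2.** If $\Sigma'=\{(\Sigma+\Upsilon)^{-1}+\Delta\}^{-1}\succ0$, then $P_{\Upsilon,\Delta}$ has density proportional to $\exp(n\langle\Delta,T\rangle/2)$ with respect to $P_{\Sigma'}$. In particular, the two laws agree conditionally on $T$. For small $\Upsilon$ and $\Upsilon'$,

$$
E_\Sigma[\mathsf L_{\Upsilon,\Delta}\mathsf L_{\Upsilon',\Delta'}]
=\det(I-\Theta\Upsilon\Theta\Upsilon')^{-n/2}\exp\{n\sigma^2\operatorname{tr}(\Delta\Delta')/2\}. \tag{22}
$$

*Proof.* The shift multiplies the density of $W$ by a constant times

$$
e^{-n\langle\Delta,W\rangle/2}=e^{-n\langle\Delta,C\rangle/2}\,e^{n\langle\Delta,T\rangle/2}.
$$

This proves the first claim. Formula (22) is the product of the Gaussian integrals over $X$ and $W$. It extends analytically to complex symmetric arguments with small $\Upsilon,\Upsilon'$. ∎

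### Proof of Theorem 3

Set $\tilde v=1$ and $\tilde f=0$ off $\tilde{\mathcal G}$, so that $\tilde v$ is bounded below. Assume first that $p=O(n)$. All $o(1)$ terms below are uniform in the unit vectors $x,x'$, because the arguments apply along arbitrary sequences of them.

**Step 1: priors indexed by paths.** A *word* is a nonempty string $w=w_1\cdots w_\ell$ in the letters $\mathsf C,\mathsf W$ with no two adjacent $\mathsf C$'s. Regard it as a path on the vertices $0,\dots,\ell$ whose $i$th edge has label $w_i$. Define:

- $k=k(w)$, the number of $\mathsf W$'s;
- $r=2$ if $w_1=\mathsf W$ and $r=1$ otherwise, with $r'$ defined in the same way from $w_\ell$;
- $\nu_w$, the product of the weights of the internal vertices, where a vertex between two $\mathsf W$'s has weight $\operatorname{tr}(\Sigma^2)/n$ and any other has weight $\mu$.

Fix a unit vector $x$ and put $y_0=y_\ell=n^{-1/4}\Sigma x$. Let $(\gamma_j,q_j)$ be the eigenpairs of $\Sigma$. For $0<i<\ell$, put $y_i=n^{-1/2}\sum_j\pm\gamma_j^{1/2}q_j$, with all signs independent and uniform. Then $E[y_iy_i^\top]=\Sigma/n$. For $s$ in a small fixed polydisc about the origin of $\mathbb C^\ell$, set

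$$
\Upsilon=\sum_{w_i=\mathsf C}s_i(y_{i-1}y_i^\top+y_iy_{i-1}^\top),\qquad
\Delta=\sum_{w_i=\mathsf W}s_i(y_{i-1}y_i^\top+y_iy_{i-1}^\top).
$$

The vectors are bounded, so $\|\Sigma'-\Sigma\|_F<\eta$ when the polydisc is small. Let $\mathsf L_s$ and $\phi(s)$ be the averages over the signs of $\mathsf L_{\Upsilon,\Delta}$ and of $\sqrt n\langle A,\Sigma'-\Sigma\rangle$. Write $\partial^*=\partial_{s_1}\cdots\partial_{s_\ell}|_{s=0}$ and $S_{w,x}=\partial^*\mathsf L_s$.

Replacing an internal $y_i$ by $-y_i$ has the same effect as changing the signs of $s_i$ and $s_{i+1}$. A nonempty proper subset of the edges contains exactly one edge of some adjacent pair. Hence the mixed first derivatives of $\mathsf L_s$ and $\phi$ over any such subset vanish at zero.

**Step 2: the change in the target.** Expand

$$
\Sigma'=\sum_{j\ge0}(\Sigma+\Upsilon)\{-\Delta(\Sigma+\Upsilon)\}^j.
$$

Thus $\Sigma'-\Sigma$ is a linear combination of the matrices $\Sigma^ay_iy_j^\top\Sigma^b$ with $a,b\in\{0,1\}$. The coefficients are bounded analytic functions of $s$ and of the inner products $y_i^\top\Sigma^ay_j$.

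These inner products are deterministic for $i=j$, and tend to zero in $L^2$ for $i\ne j$. The forms $\sqrt n\,y_j^\top\Sigma^bA\Sigma^ay_i$ are deterministic and bounded when both $i$ and $j$ are ends of the path. Otherwise they tend to zero in $L^2$, since $A$ has bounded nuclear norm. Therefore $\phi$ is analytic and uniformly bounded.

Summing the fourth moments of the coordinates gives $E\|\Sigma^ay_i\|_{\max}^4\le c/n$. Hence $\|\Sigma'-\Sigma\|_{\max}^2=O_P(1/n)$. By regularity, for real $s$,

$$
\sqrt n\{f(\Sigma')-f(\Sigma)\}=\phi(s)+o_P(1). \tag{23}
$$

Each edge occurs once in $\partial^*\phi$. A term survives in the limit only if $A$ joins the two ends and each internal vector is paired with itself. The edges must then occur in path order, in one of the two directions. This gives

$$
\partial^*\phi=2(-1)^k\nu_w\,x^\top\Sigma^rA\Sigma^{r'}x+o(1). \tag{24}
$$

**Step 3: second moments.** Take an independent prior, indexed by $(w',x',s')$, with vectors $y'_j$. Put

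$$
O^{\mathsf C}_{ij}=\sqrt n\,y_i^\top\Theta y'_j,\qquad O^{\mathsf W}_{ij}=\sigma\sqrt n\,y_i^\top y'_j.
$$

These finitely many variables are uniformly sub-Gaussian, and they are bounded by $c\sqrt n$. For small $s$ and $s'$, the modulus of (22) is at most

$$
\exp\{c|s||s'|(\|O^{\mathsf C}\|_F^2+\|O^{\mathsf W}\|_F^2)\}.
$$

Averaging over the signs shows that $\mathsf L_s$ is an analytic, uniformly bounded $L^2(P_\Sigma)$-valued function on a small polydisc.

The bilinear part of the logarithm of (22) is

$$
\sum_{w_i=w'_j}s_is'_j\big(O^{w_i}_{i-1,j-1}O^{w_i}_{ij}+O^{w_i}_{i-1,j}O^{w_i}_{i,j-1}\big).
$$

Every other Taylor coefficient is $O(1/n)$ times a polynomial in the $O$'s. Up to $o(1)$, the quantity $E_\Sigma[S_{w,x}S_{w',x'}]$ is therefore a sum over label-preserving matchings of the edges of the two paths, with an orientation chosen for each matched pair.

Each summand is the expectation of a product of $O$'s. Join the vertices $i$ and $j$ of the two paths once for each factor $O_{ij}$. In the resulting bipartite multigraph, internal vertices have degree two and ends have degree one. The expectation factors over its components. Using $E[y_iy_i^\top]=\Sigma/n$, we find that:

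- a cycle on $2m$ vertices contributes $O(n^{1-m})$;
- a path with $m$ internal vertices contributes $O(n^{-m/2})$.

Only double links between internal vertices and single links between ends survive. Such a configuration is an isomorphism of the two labeled paths. Writing $\bar w$ for the reversal of $w$, we obtain

$$
E_\Sigma[S_{w,x}S_{w',x'}]=\sigma^{2k}\nu_w(x^\top\Sigma^rx')(x^\top\Sigma^{r'}x')\big(1\{w'=w\}+1\{w'=\bar w\}\big)+o(1). \tag{25}
$$

**Step 4: differentiating the pivot.** Put $\tilde Z=\sqrt n(\tilde f-f(\Sigma))$ and $\tilde\zeta=\tilde Z/\sqrt{\tilde v}$. For real $s$, the mixture with density $\mathsf L_s$ gives $\tilde{\mathcal G}$ probability tending to one, by Cauchy–Schwarz. Lemma 2, (6) and (23) then show that $(\tilde Z-\phi(s))/\sqrt{\tilde v}$ converges in law to $N(0,1)$ under this mixture. For fixed $\theta>0$, it follows that

$$
h_n(s)=E_\Sigma\Big[\mathsf L_s\sin\frac{\theta(\tilde Z-\phi(s))}{\sqrt{\tilde v}}\Big]\to0.
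$$

The functions $h_n$ are analytic and uniformly bounded on the polydisc, because $\tilde v$ is bounded below. By Montel's theorem and the identity theorem, they converge to zero locally uniformly. Thus $\partial^*h_n\to0$. By the last observation of Step 1, only two terms survive in Leibniz's rule, and

$$
E_\Sigma[S_{w,x}\sin(\theta\tilde\zeta)]=\theta\,(\partial^*\phi)\,E_\Sigma[\tilde v^{-1/2}\cos(\theta\tilde\zeta)]+o(1). \tag{26}
$$

**Step 5: summing over words.** Write the spectral decomposition of $A$ as $\sum_la_lx_lx_l^\top$, so that $\sum_l|a_l|\le\kappa$. For fixed $m$, define

$$
S=\sum_{k(w)\le m}(-\sigma^{-2})^{k}\sum_la_lS_{w,x_l},\qquad
v_m=2\sum_{k(w)\le m}\sigma^{-2k}\nu_w\operatorname{tr}(A\Sigma^rA\Sigma^{r'}).
$$

A word with $k\ge1$ is specified by choosing whether to insert a $\mathsf C$ in each of $k+1$ gaps. Summing over the two choices gives $\sigma_c^2$ for an internal gap and $\Gamma$ for an end gap. The only word with $k=0$ is $\mathsf C$. Hence

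$$
v_m=2\operatorname{tr}(A\Sigma A\Sigma)+\frac{2\operatorname{tr}(A\Gamma A\Gamma)}{\sigma^2}\sum_{j=0}^{m-1}\Big(\frac{\sigma_c^2}{\sigma^2}\Big)^j. \tag{27}
$$

By (24)–(26),

$$
E_\Sigma S^2=v_m+o(1),\qquad 
E_\Sigma[S\sin(\theta\tilde\zeta)]=\theta v_mE_\Sigma[\tilde v^{-1/2}\cos(\theta\tilde\zeta)]+o(1).
$$

Since $\tilde\zeta$ is asymptotically standard normal, $E\sin^2(\theta\tilde\zeta)\le\theta^2+o(1)$ and $E[1-\cos(\theta\tilde\zeta)]\le\theta^2/2+o(1)$. Apply Cauchy–Schwarz, let $n\to\infty$, and then let $\theta\to0$. This gives

$$
\limsup\ \sqrt{v_m}\,E_\Sigma[\tilde v^{-1/2}]\le1\qquad\text{for every }m. \tag{28}
$$

In case (a), $\liminf v_m\ge2\eta^4m/\sigma^2$. Hence $E_\Sigma[\tilde v^{-1/2}]\to0$, as required. In case (b), $v_m/v(A)\to1$ as $m\to\infty$, uniformly for large $n$. The claim then follows from (28) and

$$
P_\Sigma(\tilde{\mathcal G})^2\le E_\Sigma[1_{\tilde{\mathcal G}}\tilde v^{1/2}]\,E_\Sigma[\tilde v^{-1/2}].
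$$

Unbounded $p/n$ can occur only in case (a). Whenever $p>\lceil n\sigma^2/\eta^2\rceil$, build the internal vectors from only that many eigenvectors. The proof is unchanged, with partial traces in the vertex weights. The corresponding value of $\sigma_c^2$ is at least $\sigma^2$, so the same conclusion follows. ∎

### Proof of Corollary 1

With probability tending to one, $\|T-\Sigma\|_{\max}<\lambda$. For large $n$, the diagonal blocks of $T$ are then positive definite and $|T_{12}|>\lambda$. The blockwise solutions of (2) together satisfy its optimality conditions, as in Mazumder and Hastie (2012).

Let $\mathcal B$ be the event that $\widehat E$ contains $(1,2)$ and has no edge between blocks. We have shown that $P_\Sigma(\mathcal B)\to1$, so we may replace $\tilde{\mathcal G}$ by $\tilde{\mathcal G}\cap\mathcal B$. On $\mathcal B$, the target is a fixed smooth function of the leading $2\times2$ covariance block, and $T_{ij}=-\lambda\widehat U_{ij}$ whenever $i$ and $j$ lie in different blocks.

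Let $\Pi$ retain only the diagonal blocks. In the proof of Theorem 3, omit the one-letter word $\mathsf W$ and replace $\Delta$ by $\Delta-\Pi\Delta$. On $\mathcal B$, the density in Lemma 2 is then a function of $(\widehat E,\widehat U)$. The assumed conditional inequalities therefore transfer to $P_{\Upsilon,\Delta-\Pi\Delta}$. The shift has zero diagonal, so Lemma 2 holds for both choices of noise.

It remains to check that the limits are unchanged. Choose eigenvectors of $\Sigma$ supported within blocks. The internal vectors then have entries $O(n^{-1/2})$, and the relevant $x_l$ are supported in the first block. Thus the first block of $\Pi\Delta$ is $O(n^{-3/4})$, and the other blocks are $O(n^{-1})$. The matrix $\Sigma'$ changes by $O(n^{-3/4})$, uniformly on the polydisc. This preserves (23) and (24).

The exponent in (22) changes by $-n\sigma^2\operatorname{tr}(\Pi\Delta\,\Pi\Delta')/2$. Each coefficient of this bilinear form in $(s,s')$ is a sum of independent centered block contributions. One has size $O(n^{-1/2})$, and the other $O(n)$ have size $O(1/n)$. The coefficients are therefore bounded and tend to zero in $L^2$. The bound on $\mathsf L_s$ and formula (25) still hold.

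Omitting one word subtracts a bounded amount from (27), so part (a) follows as before. ∎

### Proof of Proposition 2

Let $(\gamma_j,q_j)$ be the eigenpairs of the compression of $\Sigma$ to $\{y:(\Sigma y)_1=(\Sigma y)_2=0\}$. By interlacing, $\beta:=\sum_j\gamma_j^2\ge n\sigma_0^2$. Put $y=\beta^{-1/2}\sum_j\pm\gamma_j^{1/2}q_j$ with independent uniform signs, so that $y^\top\Sigma y=1$.

Fix $r\in(-1,1)$. By continuity, there is a vector $a$, supported on the first two coordinates, such that $\Sigma+aa^\top$ has correlation $r$ in position $(1,2)$. The matrix

$$
\Sigma_\epsilon=\Sigma+(\epsilon^{-1}\Sigma y+a)(\epsilon^{-1}\Sigma y+a)^\top
$$

has the same correlation there. By the Sherman–Morrison formula, $\Delta_\epsilon=\Sigma_\epsilon^{-1}-\Theta$ tends to $-yy^\top$ as $\epsilon\to0$. Lemma 2 gives $P_{0,\Delta_\epsilon}(r\in I)\ge1-\alpha$. Continuity in total variation then gives $P_{0,-yy^\top}(r\in I)\ge1-\alpha$.

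Average over $y$, and apply Cauchy–Schwarz and (22). With $y'$ an independent copy of $y$,

$$
(1-\alpha)^2\le P_\Sigma(r\in I)\,E\exp\{n\sigma^2(y^\top y')^2/2\}.
$$

We have $E\exp(\theta y^\top y')\le\exp\{\theta^2/(2\beta)\}$ for all real $\theta$. Averaging over $\theta\sim N(0,n\sigma^2)$ bounds the expectation in the display by $(1-n\sigma^2/\beta)^{-1/2}$. Hence

$$
P_\Sigma(r\in I)\ge(1-\alpha)^2\sqrt{1-\sigma^2/\sigma_0^2}.
$$

Integrating over $r\in(-1,1)$ completes the proof. ∎
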